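# Smooth bundles over the 2-sphere whose Wang operator does not square to zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalonde and McDuff proved that the Wang operator of a symplectic bundle over the 2-sphere squares to zero, and left open whether this relation can fail for a smooth bundle. We show that it fails with fibre $\mathbb{CP}^2\,\#\,(S^1\times S^3)$. We then determine the largest possible non-zero power of the Wang operator in every dimension, for general fibres and for simply connected ones. Finally, we give an example whose fibre is a closed symplectic 6-manifold and in which the symplectic class and the Chern classes extend to the total space.

## Introduction

A smooth bundle over $S^2$ with fibre $M$ is given by a loop of diffeomorphisms of $M$. Sweeping cycles along this loop defines the *Wang operator*
$$\partial : H_j(M;\mathbb Q)\to H_{j+1}(M;\mathbb Q),$$
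which is the only differential in the spectral sequence of the bundle. It satisfies $\partial^2=0$ in the following situations.

- **Circle actions.** The dual of $\partial$ is induced by contraction with a vector field.
- **Kähler fibres.** The relation follows from the hard Lefschetz theorem, by an argument of A. Blanchard [Bla56].
- **Hamiltonian loops.** Here $\partial$ itself vanishes, by F. Lalonde, D. McDuff and L. Polterovich [LMP99, McD00].
- **Symplectic loops.** The operator $\partial$ may be non-zero, but Lalonde and McDuff proved that its square vanishes [LM03, Section 1.6].

The last result rests on Gromov–Witten invariants. After stating it, Lalonde and McDuff point out that they know of no *smooth* bundle over $S^2$ which violates it, although they expect one to exist. This is the problem solved here.

**Theorem (3.1).** *There is a smooth bundle over $S^2$ with fibre $\mathbb{CP}^2\,\#\,(S^1\times S^3)$ and with $\partial^2\neq0$.*

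The dimension of this fibre is the smallest possible, and so are its Betti numbers in that dimension. More generally, we find exactly which powers of $\partial$ can be non-zero.

**Theorem (3.2).** *Let $k\ge2$. A smooth bundle over $S^2$ with closed connected $n$-dimensional fibre and with $\partial^k\ne0$ exists if and only if $n\ge k+2$. One with simply connected fibre exists if and only if $n\ge k+4$.*

One might still suspect that the relation $\partial^2=0$ is forced by the topology of symplectic manifolds, as it is for Kähler manifolds. This is not the case.

**Theorem (4.1).** *There are a closed symplectic 6-manifold $(M,\omega)$ and a smooth bundle over $S^2$ with fibre $M$ such that $\partial^2\ne0$, and such that $[\omega]$ and all the rational Chern classes of $M$ extend to the total space.*

Lalonde and McDuff gave a bundle over $S^2$ with $\partial\neq 0$ in which a cohomologically symplectic class of the fibre extends [LM03, Section 1.4]. Theorem 4.1 shows that their quadratic relation can fail as well, and with a fibre that carries a symplectic form. A general way of turning homotopy fibrations into smooth bundles is provided by the fibre smoothing theorems of A. Casson and D. Gottlieb [CG77], at the price of enlarging the fibre. To reach the optimal dimensions, we instead move the attaching sphere of a handle in a two-parameter family. This device is a classical one, see A. Hatcher and J. Wagoner [HW73], and it is close to the barbell constructions of R. Budney and D. Gabai [BG19].

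Section 1 recalls the Wang operator and proves the upper bounds. Section 2 computes this operator for a fibrewise surgery. The examples of optimal dimension are built in Section 3, and the symplectic example in Section 4.

Homology and cohomology have rational coefficients unless otherwise stated. The fibres of our smooth bundles are closed and connected.

## 1. Recollection on the Wang operator

In this section, we fix the definitions and derive the restrictions which hold for every bundle.

### 1.1. Definition

Let $q:D^2\to S^2$ be the map which collapses the boundary circle to a base point $v_0$. Let $E\to S^2$ be a fibre bundle, with fibre $F$ over $v_0$. Given a map $g:Z\to F$ from a closed oriented manifold, choose a map $G:D^2\times Z\to E$ which covers $q$ and satisfies $G(1,-)=g$. Then $G$ sends $S^1\times Z$ to $F$, and the Wang operator is given by
$$\partial\big(g_*[Z]\big)=G_*[S^1\times Z]. \tag{1}$$
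It is natural with respect to fibre-preserving maps over $S^2$, and it vanishes for a trivial bundle.

A smooth bundle with fibre $M$ is obtained by clutching along a based loop $\phi$ in $\mathrm{Diff}(M)$. Viewing the loop as a map $\phi:S^1\times M\to M$, we have
$$\partial_\phi(x)=\phi_*([S^1]\times x).$$
This formula also makes sense for a loop of homeomorphisms, and it depends only on the homotopy class of the loop. The diagonal of $S^1\times S^1$ is homologous to the sum of the two factors, so the pointwise product of two loops satisfies
$$\partial_{\phi\psi}=\partial_\phi+\partial_\psi. \tag{2}$$

In cohomology, write $\phi^*x=1\times x+s\times\partial^*x$, where $s$ generates $H^1(S^1)$. Up to sign, $\partial^*$ is the transpose of $\partial$. Since $\phi^*$ is multiplicative, $\partial^*$ is a derivation of degree $-1$:
$$\partial^*(xy)=(\partial^*x)\,y+(-1)^{|x|}x\,(\partial^*y).$$
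By the Wang exact sequence, a class $x\in H^*(M)$ extends to the total space if and only if $\partial^*x=0$.

### 1.2. Upper bounds

**Proposition 1.1.** *Let $k\geq 2$, and suppose that a smooth bundle over $S^2$ with $n$-dimensional fibre $M$ satisfies $\partial^k\ne0$. Then $n\ge k+2$. If $M$ is simply connected, then $n\ge k+4$.*

*Proof.* Diffeomorphisms lift canonically to the orientation double cover, whose rational homology surjects onto that of $M$. So we may assume that $M$ is oriented.

The operator $\delta:=(\partial^*)^2$ is a derivation of degree $-2$. Let $x\in H^2(M)$, and let $m\geq 1$ be the least integer such that $x^m=0$. Then $0=\delta(x^m)=m\,\delta(x)\,x^{m-1}$, so the scalar $\delta(x)$ is zero. Thus $\delta$ vanishes on $H^2(M)$.

Now let $\mu\in H^n(M)$. For every $x\in H^2(M)$, we have $0=\delta(x\mu)=x\,\delta(\mu)$. By Poincaré duality, $\delta$ vanishes on $H^n(M)$ too.

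Therefore $(\partial^*)^k:H^{j+k}(M)\to H^j(M)$ can be non-zero only if $j\ge1$ and $j+k\le n-1$. If $M$ is simply connected, then $H^1(M)$ and $H^{n-1}(M)$ vanish, and we need $j\ge2$ and $j+k\le n-2$. ∎

## 2. The Wang operator of a fibrewise surgery

All our examples come from the computation of this section.

### 2.1. The construction

Let $N$ be a closed connected oriented $n$-manifold and let $1\le i\le n-2$. Consider a smooth family of embeddings
$$e_v:S^{i-1}\times D^{n-i+1}\hookrightarrow N,\qquad v\in S^2.$$
We assume that $e_{v_0}$ is *trivial*. This means that its core sphere bounds an embedded disc, and that its framing consists, up to homotopy and a constant change of basis, of the inward normal along this disc and of a normal framing of the disc.

Surgery along $e_v$, performed for all $v$ at once, produces a smooth bundle over $S^2$ with fibre
$$M=N\,\#\,(S^i\times S^{n-i}).$$
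Identifying the fundamental classes of $M$ and $N$, we write
$$H_*(M)=H_*(N)\oplus\mathbb Q\,a\oplus\mathbb Q\,\beta,$$
where $a=[S^i\times \mathrm{pt}]$ and where $\beta=[\mathrm{pt}\times S^{n-i}]$ is the class of the belt sphere.

The core spheres form a map $f:S^2\times S^{i-1}\to N$, given by $f(v,y):=e_v(y,0)$. We call
$$b:=f_*[S^2\times S^{i-1}]\in H_{i+1}(N)$$
the *swept class*. For $i=1$, the sphere $S^0$ is oriented as the boundary of an interval.

### 2.2. The computation

**Lemma 2.1.** *Modulo $\mathbb Q\beta$, the Wang operator of this bundle vanishes on $H_*(N)\oplus\mathbb Q\beta$ and sends $a$ to $\pm b$.*

*Proof.* Let $W_v$ be the trace of the surgery, obtained from $N\times[0,1]$ by attaching an $i$-handle along $e_v$. These traces form a bundle over $S^2$. It contains the trivial bundle $S^2\times N$ at one end and the surgered bundle at the other.

Put $W:=W_{v_0}$. Then $W\simeq N\vee S^i$, and the map
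$$H_*(M)\to H_*(W)=H_*(N)\oplus\mathbb Q\,a$$
is the projection with kernel $\mathbb Q\beta$. By naturality, it suffices to compute the Wang operator of the bundle of traces. This operator vanishes on $H_*(N)$, because of the trivial subbundle.

It remains to compute $\partial a$. Let $h_1:D^i\to N$ be the disc which spans the core of $e_{v_0}$. The subspace $(D^2\times S^{i-1})\cup(\{1\}\times D^i)$ is a retract of $D^2\times D^i$. So there is a map $h:D^2\times D^i\to N$ such that
$$h(1,-)=h_1\qquad\text{and}\qquad h(z,y)=f(q(z),y)\quad\text{for } y\in S^{i-1}.$$
Write $S^i=D^i_+\cup D^i_-$. We define $G(z,-):S^i\to W_{q(z)}$ to be $h(z,-)$ on $D^i_-$, and to be the core of the handle, extended down the collar, on $D^i_+$. The sphere $G(1,-)$ represents $a$, so $\partial a=G_*[S^1\times S^i]$ by (1).

When two maps from a compact oriented manifold $A$ agree on its boundary, they define a map on the double of $A$. We call the resulting homology class their *difference class*. Let $h'(z,y):=h_1(y)$. The maps $h$ and $h'$ agree on $S^1\times S^{i-1}$. Let $c_1$ be their difference class on $S^1\times D^i$, and let $c_2$ be their difference class on $D^2\times S^{i-1}$.

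On $S^1\times D^i_+$, the map $G$ agrees with $(z,y)\mapsto G(1,y)$. The latter map factors through $S^i$, so it sends $[S^1\times S^i]$ to zero. Hence $\partial a=\pm c_1$.

The two pieces $S^1\times D^i$ and $D^2\times S^{i-1}$ make up the boundary of $D^2\times D^i$, over which both $h$ and $h'$ extend. Hence $c_1=\pm c_2$.

Finally, $c_2$ compares $f(q(z),y)$ with $f(v_0,y)$, so $c_2=\pm b$. ∎

### 2.3. Sweeping out a sphere

**Lemma 2.2.** *Let $S\subset N$ be an embedded $(i+1)$-sphere with trivial normal bundle, where $1\le i\le n-2$. There is a family $(e_v)$ as in Section 2.1 whose swept class is $\pm2[S]$.*

*Proof.* Identify a neighbourhood of $S$ with $S^{i+1}\times\mathbb R^m$, where $m=n-i-1\ge1$. View $S^{i+1}$ as the unit sphere of $\mathbb R^{i-1}\times\mathbb R^3$, and $S^{i-1}$ as the unit sphere of $\mathbb R^{i-1}\times\mathbb R$. For $v\in S^2\subset\mathbb R^3$, put
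$$f\big(v,(x,t)\big):=(x,tv)\in S^{i+1}.$$
For each $v$, this is an embedding of $S^{i-1}$ as a great sphere. At each of its points, the normal space in $N$ is $v^\perp\oplus\mathbb R^m$, with $v^\perp\subset\mathbb R^3$. Since $m\geq 1$, we have isomorphisms
$$v^\perp\oplus\mathbb R\oplus\mathbb R^{m-1}\to\mathbb R^3\oplus\mathbb R^{m-1},\qquad (w,s,u)\mapsto(w+sv,u).$$
They frame these spheres smoothly in $v$, and the exponential map provides the embeddings $e_v$.

Let $(w,w')$ be an orthonormal basis of $v_0^\perp$. The core of $e_{v_0}$ bounds the $i$-dimensional hemisphere with pole $(0,w)$. Along its boundary, the inward normal of this hemisphere is $w$. Its normal bundle is framed by $w'$ and by a basis of $\mathbb R^m$. So $e_{v_0}$ is trivial.

It remains to find the degree of $f:S^2\times S^{i-1}\to S^{i+1}$. The point $(0,v_0)$ is a regular value with two preimages. They are exchanged by the involution $(v,x,t)\mapsto(-v,x,-t)$, which leaves $f$ invariant. This involution reverses the orientation of both factors, so it preserves that of the product. Therefore the degree is $\pm2$. ∎

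## 3. Examples of optimal dimension

In this section, we show that the bounds of Proposition 1.1 are attained.

### 3.1. Dimension four

**Theorem 3.1.** *Let $N$ be a closed simply connected oriented smooth 4-manifold, and let $\sigma\in H_2(N;\mathbb Z)$. Put $M:=N\,\#\,(S^1\times S^3)$ and let $a$ be the class of the circle factor. There is a smooth bundle over $S^2$ with fibre $M$ such that*
$$\partial H_0(M)=0,\qquad \partial a=\pm2\sigma,\qquad (\partial^2a)\cdot a=\pm4\,\sigma\cdot\sigma .$$
*In particular, $\partial^2\ne0$ when $N=\mathbb{CP}^2$ and $\sigma$ is the class of a line.*

*Proof.* Represent $2\sigma$ by a smooth map $\gamma:S^2\to N$, and choose a ball disjoint from its image. The oriented rank 4 bundle $\gamma^*TN$ has $w_2=0$, so it is trivial. The exponential map then gives a smooth family of small orientation-preserving embeddings of $D^4$, centred at the points $\gamma(v)$.

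Together with a fixed orientation-reversing parametrization of the chosen ball, they form a family $e_v:S^0\times D^4\hookrightarrow N$. The embedding $e_{v_0}$ is trivial, because $N$ is connected and the handle is orientable. The swept class is $\pm2\sigma$. Since $\beta$ has degree 3, Lemma 2.1 gives the first two assertions.

Let $w\in H^3(M)$ be Poincaré dual to $a$. For every $u\in H^2(M)$, the product $uw$ is zero for degree reasons. Hence $u\,\partial^*w=-(\partial^*u)\,w$, and
$$\langle u\,\partial^*w,[M]\rangle=\pm\langle\partial^*u,a\rangle=\pm\langle u,2\sigma\rangle,$$
with signs independent of $u$. So $\partial^*w$ is Poincaré dual to $\pm2\sigma$. It follows that
$$(\partial^2a)\cdot a=\pm\langle w,\partial^2a\rangle=\pm\langle\partial^*w,\partial a\rangle=\pm4\,\sigma\cdot\sigma. \qquad ∎$$

**Remark.** By the proof of Proposition 1.1, the only possible non-zero component of $\partial^2$ in dimension 4 is $H_1\to H_2\to H_3$. So the Betti numbers $(1,1,1,1,1)$ of $\mathbb{CP}^2\,\#\,(S^1\times S^3)$ are the least possible for an orientable 4-dimensional fibre.

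### 3.2. Higher powers

**Theorem 3.2.** *Let $k\ge2$. A smooth bundle over $S^2$ with $n$-dimensional fibre and with $\partial^k\ne0$ exists if and only if $n\ge k+2$. One with simply connected fibre exists if and only if $n\ge k+4$.*

*Proof.* The conditions are necessary by Proposition 1.1. Conversely, let $l\in\{1,2\}$ and suppose that $n\ge k+2l$. Consider the connected sum
$$M:=\mathop{\#}_{i=l}^{n-l}\ S^i\times S^{n-i},$$
which is simply connected when $l=2$. Let $a_i$ and $\beta_i$ be the classes of the first and second factors of the $i$-th summand, and let $L\subset H_*(M)$ be the span of the $\beta_i$.

Fix $i$ with $l\le i\le n-l-1$, and write $M=N\,\#\,(S^i\times S^{n-i})$. The class $a_{i+1}$ is represented by a sphere in $N$ with trivial normal bundle. By Lemmas 2.1 and 2.2, there is a loop $\phi_i$ in $\mathrm{Diff}(M)$ such that, modulo $L$,
$$\partial_{\phi_i}a_i\equiv\pm2a_{i+1},\qquad \partial_{\phi_i}a_j\equiv0\ \ (j\ne i),\qquad\partial_{\phi_i}L\equiv0 .$$

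Let $\phi$ be the product of all the loops $\phi_i$. By (2), the operator $\partial_\phi$ preserves $L$, and it sends $a_i$ to $\pm2a_{i+1}$ modulo $L$ for $l\le i\le n-l-1$. Therefore
$$\partial_\phi^{\,n-2l}(a_l)\equiv\pm2^{\,n-2l}a_{n-l}\not\equiv0 \pmod L.$$
Since $k\le n-2l$, this gives $\partial_\phi^k\ne0$. ∎

**Corollary 3.3.** *Let $\phi$ be a loop in $\mathrm{Diff}(M)$ with $\partial_\phi^2\neq0$, such as those constructed above. The Samelson square $\langle\phi,\phi\rangle\in\pi_2\mathrm{Diff}(M)$ has infinite order. No non-zero multiple of $\phi$ comes from the action of a Lie group, or is homotopic to a loop preserving a symplectic form.*

*Proof.* By Samelson's theorem [Sam53], the Hurewicz image of $\langle\phi,\phi\rangle$ is, up to sign, twice the Pontryagin square of $[\phi]\in H_1(\mathrm{Diff}(M))$. This class acts on $H_*(M)$ by $\pm2\partial_\phi^2\neq 0$, which proves the first assertion. The Samelson product is bilinear, and a Lie group has trivial $\pi_2$, which proves the second. The last one follows from (2) and from the relation $\partial^2=0$ for symplectic loops [LM03, Section 1.6]. ∎

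## 4. Application to symplectic manifolds

We now transport the example of Theorem 3.1 to a symplectic manifold. We first do so by a homeomorphism, and we then recover smoothness after taking the product with $S^2$.

### 4.1. Results from manifold topology

We use the following three results.

**(A)** *A closed oriented topological 4-manifold $X$ with $\pi_1X\cong\mathbb Z$ and $b_2(X)-|\mathrm{sign}(X)|\ge6$ is homeomorphic to $N\,\#\,(S^1\times S^3)$, for a closed simply connected topological 4-manifold $N$.* This is due to I. Hambleton and P. Teichner [HT97].

**(B)** *A closed simply connected oriented topological 4-manifold is determined up to homeomorphism by its intersection form and its Kirby–Siebenmann invariant.* This is M. Freedman's theorem [FQ90, Chapter 10]. The Kirby–Siebenmann invariant is additive under connected sum and vanishes for smooth manifolds.

**(C)** *Let $M$ be a closed smooth manifold of dimension $n\ge5$. The homotopy quotient $\mathrm{Homeo}(M)/\mathrm{Diff}(M)$ is equivalent to a union of components of the space of sections of a bundle over $M$ with fibre $\mathrm{Top}(n)/\mathrm O(n)$. The homotopy groups of this fibre are finite in degrees at most $n+1$.* See [KS77, Essay V] and [BL74].

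By induction over the cells of $M$, each component of the space of sections in (C) has a finite fundamental group. Consider the exact sequence
$$\pi_1\mathrm{Diff}(M)\to\pi_1\mathrm{Homeo}(M)\to\pi_1\big(\mathrm{Homeo}(M)/\mathrm{Diff}(M)\big).$$
It shows that, for $n\ge5$, every loop of homeomorphisms of $M$ has a positive multiple which is homotopic to a loop of diffeomorphisms.

### 4.2. The example

**Theorem 4.1.** *There are a closed symplectic 6-manifold $(M,\omega)$ and a smooth bundle over $S^2$ with fibre $M$ such that $\partial^2\ne0$, and such that $[\omega]$ and all the rational Chern classes of $M$ extend to the total space.*

*Proof.* We begin by constructing a symplectic 4-manifold with fundamental group $\mathbb Z$, by the method of R. Gompf [Gom95]. Equip $T^4=\mathbb R^4/\mathbb Z^4$ with the symplectic form
$$dx_1\wedge dx_2+dx_3\wedge dx_4+dx_1\wedge dx_3.$$
The tori $\{x_3=0,\ x_4=0\}$ and $\{x_2=0,\ x_4=\tfrac12\}$ are disjoint and symplectic, with trivial normal bundles. Along each of them, form the symplectic sum with a rational elliptic surface $E(1)$, glued along a regular fibre. Then blow up one point, and call the result $X$. After a small perturbation, we may assume that its symplectic form $\omega_X$ has a rational class.

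The complement of a regular fibre in $E(1)$ is simply connected. By van Kampen's theorem, $\pi_1X$ is the quotient of $\mathbb Z^4$ by the fundamental groups of the two tori, so $\pi_1X\cong\mathbb Z$. The Euler characteristic of $X$ is $12+12+1=25$, and its signature is $-8-8-1=-17$. Thus $b_2(X)=25$, and the intersection form is odd, of type $(4,21)$. By (A) and (B), there is a homeomorphism
$$X\cong N\,\#\,(S^1\times S^3),\qquad N:=4\,\mathbb{CP}^2\,\#\,21\,\overline{\mathbb{CP}}{}^2 .$$

The classes $[\omega_X]$ and $c_1(X)$ vanish on a subspace of $H_2(X)\cong H_2(N)$ of dimension at least 23. An isotropic subspace has dimension at most 4. So there is an integral class $\sigma$ such that
$$\langle[\omega_X],\sigma\rangle=0,\qquad\langle c_1(X),\sigma\rangle=0,\qquad\sigma\cdot\sigma\ne0.$$
We apply Theorem 3.1 to $\sigma$ and conjugate by the homeomorphism. This gives a loop $\phi$ of homeomorphisms of $X$ with $\partial_\phi^2\ne0$.

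Since $\partial_\phi H_1(X)=\mathbb Q\sigma$, the derivation $\partial_\phi^*$ kills $[\omega_X]$ and $c_1(X)$. It also kills $H^1(X)$, because $\partial_\phi H_0(X)=0$. For $x\in H^1(X)$ and $\mu\in H^4(X)$, we get $0=\partial_\phi^*(x\mu)=-x\,\partial_\phi^*\mu$. By Poincaré duality, $\partial^*_\phi$ kills $H^4(X)$, and in particular $c_2(X)$.

Finally, let $M:=X\times S^2$, with the product of $\omega_X$ and of an area form of total area 1. By Section 4.1, there is an integer $r>0$ such that the $r$-th multiple of $\phi\times\mathrm{id}$ is homotopic to a loop of diffeomorphisms of $M$. The corresponding smooth bundle has Wang operator $r\,\partial_\phi\otimes\mathrm{id}$, whose square is non-zero.

The symplectic class and the Chern classes of $M$ are polynomials in $[\omega_X]$, $c_1(X)$, $c_2(X)$ and the area class of $S^2$. So they are killed by the derivation $\partial^*$, and they extend to the total space. ∎

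**Remarks.**

- By Corollary 3.3, the structure group of this bundle does not reduce to the symplectomorphism group of any symplectic form on $M$.
- The proof gives a *topological* bundle with $\partial^2\neq0$ whose fibre is a symplectic 4-manifold. We do not decide whether there is a smooth one. So the least dimension of a symplectic fibre of a smooth bundle with $\partial^2\neq0$ is either 4 or 6.
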